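\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\oh}[1]{\widehat{#1}}
\newcommand{\ilim}{\varprojlim}
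\newcommand{\dlim}{\varinjlim}
\newcommand{\Mod}{\text{\rm -mod}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\ }
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\APerf}{APerf}
\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\newcommand{\uMap}{\underline{\Map}}

\begin{document}

\title{Mapping stacks without Tannaka duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halpern-Leistner and Preygel proved that maps from a formally proper derived stack of finite Tor amplitude to a stack with quasi-affine diagonal are parameterized by an algebraic higher stack. We give a short proof which, apart from the Artin--Lurie criteria, uses only foundational facts and commutative algebra. It needs neither Tannaka duality nor Grothendieck duality, and it does not require the base to have a dualizing complex.
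\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To apply Artin's method to a stack of maps $\X\to\Y$, one must algebraize formal families of maps and construct a cotangent complex. The first task is usually assigned to Tannaka duality, and the second to Grothendieck duality. For an affine source, however, algebraization can be very easy.

\begin{ex}\label{ex:affine}
Let $B$ be a ring with an ideal $I$, let $U\to\Y$ be a smooth map from an affine scheme to an algebraic stack, and let $f_k:\Spec(B/I^k)\to\Y$ be compatible maps. Suppose that $f_1$ lifts to $U$. By formal smoothness the $f_k$ lift compatibly to $U$. Since $U$ is affine, they are all induced by one map $\Spec(\oh B)\to U\to\Y$, where $\oh B=\ilim B/I^k$.
\end{ex}

We will see that a complete stack has a faithfully flat cover by a scheme $\Spec(\oh B)$ of this kind, and that this settles the first task. The second reduces to showing that certain $\Ext$ functors commute with products, which we do by noetherian induction.

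\subsection{Statement of the theorem}

Write $\APerf(-)$ for the $\infty$-category of almost perfect complexes. The formal completion $\oh\W$ of a derived stack $\W$ along a closed subset $Z\subset|\W|$ is the subfunctor of points whose image lies in $Z$.

\begin{defn}[{\cite[Sect.~1.1]{HLP}}]
The stack $\W$ is \emph{complete along $Z$} if $\APerf(\W)\to\APerf(\oh\W)$ is an equivalence. An almost finitely presented morphism $\X\to\sS$ of algebraic derived stacks is \emph{formally proper} if, whenever a noetherian algebraic derived $\sS$-stack $\sS'$ is complete along $Z$, the stack $\X\times_\sS\sS'$ is complete along the preimage of $Z$.
\end{defn}

A \emph{derived $G$-ring} is a noetherian simplicial commutative ring whose $\pi_0$ is a $G$-ring.

\begin{thm}\label{thm:main}
Let $\sS$ be an algebraic derived stack which has a smooth cover by spectra of derived $G$-rings. Let $\pi:\X\to\sS$ be formally proper of Tor amplitude at most $n$, and let $\Y\to\sS$ be a locally almost finitely presented morphism of algebraic derived stacks with quasi-affine diagonal. Then
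\[
\uMap_\sS(\X,\Y):T\mapsto\Map_\sS(\X\times_\sS T,\Y)
\]
is an algebraic derived $(n+1)$-stack, locally almost finitely presented over $\sS$. If $\pi$ is flat, then its diagonal over $\sS$ is quasi-affine, and is affine if the diagonal of $\Y\to\sS$ is.
\end{thm}

This is the main theorem of Halpern-Leistner and Preygel \cite[Thm.~5.1.1]{HLP}. In the body of that paper the $G$-rings are assumed to have dualizing complexes, while its introduction states the theorem without this assumption. Theorem~\ref{thm:main} contains both versions.

\subsection{Comparison with previous results}

Like \cite{HLP}, which builds on work of Lurie \cite{Lurie-Thesis,DAG-XIV}, we verify the Artin--Lurie criteria. The difference lies in the two substantial criteria.

\emph{Integrability.} The argument of \cite{HLP} starts from the spectral Tannaka duality theorem of Bhatt and Halpern-Leistner \cite{BhattHL}. It passes from spectral to classical to derived stacks, and invokes derived descent along nil-immersions. For classical stacks one can use instead the Tannaka duality theorem of Hall and Rydh \cite{HallRydh}. That theorem allows more general targets, and is proved by stratification, tensor localization and formal gluing. Both theorems must show that an arbitrary tensor functor is geometric. The functor which occurs in our problem is visibly geometric on a flat cover, by Example~\ref{ex:affine}, so we can use it directly to pull back an atlas (Lemma~\ref{lem:classical}).

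The idea of pulling back an atlas along a tensor functor is due to Lurie \cite{Lurie-Tannaka}. The closest precedent for our argument is \cite[Sect.~7]{BhattHL}, where formal smoothness replaces the full duality theorem for classical stacks with proper source and a target with affine diagonal. Tensor functors are also tested on complete local rings in Alper's treatment of Tannaka duality \cite{Alper}.

\emph{The cotangent complex.} In \cite{HLP} this comes from a corepresentability theorem of Lurie \cite[Thm.~4.4.2]{DAG-XIV}, which rests on the theory of dualizing modules. Hall \cite{Hall} treats proper classical stacks by duality, and removes the dualizing complex in the flat case using coherent functors and noetherian approximation. Whether formally proper morphisms can be approximated is left open in \cite{HLP}. We use instead the adjoint functor theorem and an elementary statement about functors on modules (Proposition~\ref{prop:products}). One auxiliary ring in its proof is Krull's Kronecker function ring \cite[Sect.~32]{Gilmer}.

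From \cite{HLP} we keep the description of formal completions in Lemma~\ref{lem:spf}, the argument for Lemma~\ref{lem:complete}(1), the power series argument of Lemma~\ref{lem:finite}, the use of Postnikov towers, and the outline of Section~\ref{sec:main}. All of these are proved below, and no result of \cite{HLP} is assumed.

\subsection{Context and conventions}\label{ssec:conventions}

We work over simplicial commutative rings, and $t$-structures are indexed homologically. Algebraic stacks are $1$-stacks unless stated otherwise, and noetherian stacks are quasi-compact and quasi-separated. As in \cite{HLP}, a morphism representable by derived algebraic spaces is quasi-affine when its classical truncation is. Affineness can be checked in the same way. A \emph{finite} module is a finitely generated discrete module.

Theorem~\ref{thm:main} is smooth local on $\sS$. \emph{From now on $\sS=\Spec(A)$ for a derived $G$-ring $A$, and $\X,\Y,n$ are as in the theorem.} For an $A$-algebra $B$ we write $\Y(B)=\Map_\sS(\Spec(B),\Y)$, and we denote the base change $\X_B\to\Spec(B)$ again by $\pi$. We use the following foundational facts.
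\begin{enumerate}
\item[(a)] A quasi-compact and quasi-separated algebraic derived stack has a smooth hypercover by affines, and both $\QC(-)$ and $\Y$ satisfy descent for such hypercovers.
\item[(b)] $\Y$ is nilcomplete and infinitesimally cohesive, and $L_{\Y/\sS}$ is almost perfect and $(-1)$-connective. On $k$-truncated $A$-algebras, $\Y$ commutes with filtered colimits and takes $(k+1)$-truncated values \cite{Lurie-Thesis}.
\item[(c)] A quasi-coherent sheaf on a classical noetherian algebraic stack is the union of its coherent subsheaves \cite[Prop.~15.4]{LMB}.
\item[(d)] If a discrete noetherian ring $R$ is $I$-adically complete, then $\Spec(R)$ is complete along $V(I)$. This is the affine case of \cite[Thm.~5.3.2]{DAG-XII}.
\end{enumerate}
By (d), if $R$ is such an $A$-algebra, then $\X_R$ is complete along the preimage of $V(I)$. This is our only use of the completeness condition in the definition of formal properness.

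\section{Background on formal completions}

Let $R$ be a discrete noetherian ring, $I\subset R$ an ideal, and $\Spf(R)$ the completion of $\Spec(R)$ along $V(I)$. For an $R$-stack $\W$, completion \emph{along $I$} means completion along the preimage of $V(I)$. The following lemma is well known.

\begin{lem}\label{lem:spf}
The map $\dlim_k\Spec(R/I^k)\to\Spf(R)$ is an equivalence of derived prestacks.
\end{lem}

\begin{proof}
Let $B$ be an $R$-algebra with $I\pi_0B$ nilpotent. We must show that $\dlim_k\Map_R(R/I^k,B)$ is contractible. Let $I=(x_1,\dots,x_r)$, and let $K_a$ be the Koszul algebra on $x_1^a,\dots,x_r^a$. Then $\Map_R(K_a,B)$ is the product of the spaces of nullhomotopies of the $x_i^a$ in $B$. The transition maps are given by multiplication by the $x_i$, which are nilpotent on $\pi_*B$. Hence $\dlim_a\Map_R(K_a,B)$ is contractible.

The groups $\pi_jK_a$ vanish for $j>r$, and the tower $\{\pi_jK_a\}_a$ is pro-zero for $j>0$ \cite[Tag 0921]{stacks}. Given $a$, we may thus choose $b$ so that $K_b\to K_a$ is a composite of $r$ maps which vanish on $\pi_{>0}$. Build $\pi_0K_b$ from $K_b$ by attaching cells to kill $\pi_1,\pi_2,\dots$ in turn. The map to $K_a$ extends over these cells: we use one factor of the composite for each of $\pi_1,\dots,\pi_r$, and after that there is no obstruction. So $K_b\to K_a$ factors through $\pi_0K_b$, and it follows that $\dlim_a\Map_R(\pi_0K_a,B)$ is also contractible. Finally, the ideals $(x_1^a,\dots,x_r^a)$ are cofinal with the powers of $I$.
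\end{proof}

By base change, $\oh\W\simeq\dlim_k\W_{R/I^k}$ for every $R$-stack $\W$. If $\W$ is classical, noetherian and algebraic, let $\Z_k\subset\W$ be the classical closed substack defined by $I^k$. Applying the lemma to the smooth affine charts of $\W$ shows that also $\oh\W\simeq\dlim_k\Z_k$ as \'etale sheaves.

\begin{lem}\label{lem:complete}
Let $\W$ be a noetherian algebraic derived $R$-stack which is complete along $I$.
\begin{enumerate}
\item The classical truncation $\W^\cl$ is complete along $I$.
\item Every nonempty closed subset of $|\W|$ meets the preimage of $V(I)$.
\item If $\W$ is classical, then $\Hom(G,\cO_\W)=\ilim_k\Hom(G,\cO_{\Z_k})$ for every quasi-coherent sheaf $G$.
\end{enumerate}
\end{lem}

\begin{proof}
On a noetherian stack, a complex is almost perfect exactly when it is bounded below with coherent homology. Thus $\APerf(\W^\cl)$ is the category of modules over the algebra $\pi_0\cO_\W$ in $\APerf(\W)$. The same holds after base change to each $R/I^k$, and passing to the limit gives (1). The structure sheaf of a reduced closed substack which misses $V(I)$ restricts to zero on $\oh\W$, hence is zero. This is (2). For coherent $G$, (3) is an instance of the full faithfulness of $\APerf(\W)\to\ilim\APerf(\Z_k)$, and the general case follows from (c).
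\end{proof}

\section{Integrability via a flat cover}

In this section $R$ is a discrete noetherian $A$-algebra and $I\subset R$ is an ideal.

\begin{prop}\label{prop:integrable}
Let $\W$ be a noetherian algebraic derived $R$-stack which is complete along $I$, and suppose that $\cO_\W$ is $n$-truncated. Then $\Map_\sS(\W,\Y)\to\Map_\sS(\oh\W,\Y)$ is an equivalence.
\end{prop}

The main point is the classical case.

\begin{lem}\label{lem:classical}
Proposition~\ref{prop:integrable} holds when $\W$ is classical.
\end{lem}

\begin{proof}
We must show that $\Map_\sS(\W,\Y)\simeq\ilim\Map_\sS(\Z_k,\Y)$. All sources are classical and quasi-compact, and the $\Z_k$ have the same points. So we may replace $\Y$ by a quasi-compact open substack of $\Y^\cl$, which is noetherian with quasi-affine diagonal. Since $\Gamma(\W,\cO)=\ilim\Gamma(\Z_k,\cO)$, a map $\W\to\Y$ lies over $\sS$ as soon as its restrictions to the $\Z_k$ do, so we may also forget $\sS$. In this proof, operations on sheaves are underived unless we say otherwise.

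\step{Step 1: Full faithfulness.}
Isomorphisms between two maps $\W\to\Y$ are the sections of a quasi-affine morphism $\sQ\to\W$. Write $\sQ$ as an open substack of $\Spec_\W(\cA)$. By Lemma~\ref{lem:complete}(3), compatible algebra maps $\cA\to\cO_{\Z_k}$ come from a unique algebra map $\cA\to\cO_\W$. By Lemma~\ref{lem:complete}(2), a section of $\Spec_\W(\cA)$ which sends $\Z_1$ into $\sQ$ sends all of $\W$ into $\sQ$.

\step{Step 2: A tensor functor.}
Now let $f_k:\Z_k\to\Y$ be a compatible system. Derived pullback gives an exact symmetric monoidal functor
\[
\Phi:\APerf(\Y)\to\ilim\APerf(\Z_k)\simeq\APerf(\W).
\]
It preserves connective objects, because by Lemma~\ref{lem:complete}(2) and Nakayama's lemma the lowest nonzero homology sheaf of an object of $\APerf(\W)$ remains nonzero on $\Z_1$. Hence $H_0\Phi:\Coh(\Y)\to\Coh(\W)$ is symmetric monoidal. Using (c), extend it by filtered colimits to an additive symmetric monoidal functor
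\[
F:\QC(\Y)^\heartsuit\to\QC(\W)^\heartsuit.
\]
By construction there are monoidal isomorphisms $F(-)|_{\Z_k}\cong f_k^*$, compatible in $k$.

\step{Step 3: $F$ is a pullback functor on a faithfully flat cover.}
Choose smooth surjections $U\to\Y$ and $\Spec(B')\to\W$ from affine schemes. The map $\Spec(B'/IB')\to\Y$ induced by $f_1$ lifts to $U$ over an affine \'etale cover. This cover has the form $\Spec(B/IB)$ for an \'etale $B'$-algebra $B$ \cite[Tag 04D1]{stacks}. Let $V=\Spec(\oh B)$, where $\oh B$ is the $I$-adic completion. Example~\ref{ex:affine} gives a map $g:V\to\Y$ which agrees with $f_k$ modulo $I^k$, compatibly in $k$.

For $G\in\Coh(\Y)$, the finite $\oh B$-modules $F(G)|_V$ and $g^*G$ are both the limit of the modules $(f_k^*G)|_{\Spec(B/I^kB)}$. Passing to filtered colimits, we obtain a monoidal isomorphism
\begin{equation}\label{eqn:V}
F(-)|_V\cong g^*.
\end{equation}

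The map $V\to\W$ is flat and quasi-compact, and its image contains $|\Z_1|$. We claim that it is surjective. If $w:\Spec(\kappa)\to\W$ is a field-valued point, then $w_*\cO$ contains a nonzero coherent sheaf. The support of this sheaf meets $\Z_1$, so its pullback to $V$ is nonzero. By flatness $(w_*\cO)|_V\ne0$, and by flat base change $\Spec(\kappa)\times_\W V\neq\emptyset$.

\step{Step 4: Pulling back the atlas.}
Let $p_\bullet:U_\bullet\to\Y$ be the \v{C}ech nerve of $U$, and put $\cA_j=(p_j)_*\cO_{U_j}$. Since $\Y$ has quasi-affine diagonal, the morphisms $p_j$ and the schemes $U_j$ are quasi-affine. So $U_j$ is open both in $\Spec_\Y(\cA_j)$ and in $\Spec\Gamma(U_j,\cO)$. Let $\cJ_j\subset\cA_j$ be a quasi-coherent ideal which cuts out the complement of $U_j$ in $\Spec_\Y(\cA_j)$, and let
\[
\sP_j\subset\Spec_\W(F\cA_j)
\]
be the complement of the zero locus of the image of $F\cJ_j\to F\cA_j$. The ring maps $\Gamma(U_j,\cO)=\Hom(\cO_\Y,\cA_j)\to\Hom(\cO_\W,F\cA_j)$ define a map of simplicial stacks
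\[
c:\Spec_\W(F\cA_\bullet)\to\Spec\Gamma(U_\bullet,\cO).
\]
These constructions commute with base change on $\W$. By \eqref{eqn:V}, base change to $V$ turns $\sP_j$ into $V\times_\Y U_j$, and turns $c|_{\sP_j}$ into the projection to $U_j$. The following statements therefore hold over $V$, and hence over $\W$ because they are fpqc local:
\begin{itemize}
\item the $\sP_j$ form a simplicial open substack, and $c$ maps $\sP_j$ into $U_j$;
\item $\sP_0\to\W$ is smooth and surjective, and $\sP_\bullet$ is its \v{C}ech nerve.
\end{itemize}
Thus $c:\sP_\bullet\to U_\bullet$ induces a map of quotients $f:\W\to\Y$. Over $\Z_k$, the isomorphisms of Step 2 identify $c$ with the projection $\Z_k\times_\Y U_\bullet\to U_\bullet$, whose quotient is $f_k$. So $f|_{\Z_k}\cong f_k$, compatibly in $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:integrable}]
Call an $R$-stack $\W'$ \emph{good} if $\Map_\sS(\W',\Y)\to\ilim_k\Map_\sS(\W'_{R/I^k},\Y)$ is an equivalence. By Lemma~\ref{lem:complete}(1) and Lemma~\ref{lem:classical}, $\W^\cl$ is complete and good.

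Next let $\W^\cl[N]$ be the split square-zero extension by a connective $N\in\APerf(\W^\cl)$. The fiber of $\Map_\sS(\W^\cl[N],\Y)\to\Map_\sS(\W^\cl,\Y)$ over $f$ is $\Map(f^*L_{\Y/\sS},N)$, and the same holds after base change to $R/I^k$. Both complexes are almost perfect and $\W^\cl$ is complete, so $\W^\cl[N]$ is good.

For $j\geq1$ and any $R$-algebra $B$, the $j$-th Postnikov invariant gives a natural equivalence
\[
\tau_{\le j}B\simeq\tau_{\le j-1}B\times_{\pi_0B\oplus(\pi_jB)[j+1]}\pi_0B
\]
(see \cite[Lem.~2.2.1.1]{HAG-II}). All maps in this fiber square are isomorphisms on $\pi_0$. So $\Y$, being infinitesimally cohesive, preserves this square and its base change to each $R/I^k$. Apply this to the terms of a smooth affine hypercover of $\W$ and totalize. Since $\W^\cl$ and $\W^\cl[(\pi_j\cO_\W)[j+1]]$ are good, we find that $\tau_{\le j}\W$ is good whenever $\tau_{\le j-1}\W$ is. By induction, $\W=\tau_{\le n}\W$ is good.
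\end{proof}

\section{Left adjoint for the pullback functor}

For an $A$-algebra $B$ and $E\in\APerf(\X_B)$, define an exact functor from $B\Mod$ to spectra by
\[
T_E(M)=\RHom_{\X_B}(E,\pi^*M).
\]
For any exact functor $T$ to spectra and any \emph{discrete} module $M$, write $T^i(M)=\pi_{-i}T(M)$. If a ring acts on $M$ by $B$-linear maps, then it acts on $T^i(M)$ by functoriality.

\begin{prop}\label{prop:adjoint}
Let $E\in\APerf(\X_B)_{\ge-c}$. Suppose that the restriction of $E$ to $\X_{\pi_0B}$ is pulled back from $\APerf(\X_{B_0})$ for some map of discrete $A$-algebras $B_0\to\pi_0B$ with $B_0$ noetherian. Then $T_E$ is corepresented by a $(-c-n)$-connective almost perfect $B$-module $\pi_+E$, whose formation commutes with base change in $B$.
\end{prop}

We prove this at the end of the section, by checking that $T_E$ preserves products.

\subsection{Finiteness}

Fix a smooth hypercover $\Spec(R^\bullet)\to\X$. Each $R^j$ has Tor amplitude at most $n$ over $A$.

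\begin{lem}\label{lem:formal}
For any $E\in\APerf(\X_B)_{\ge-c}$:
\begin{enumerate}
\item $T_E$ takes $m$-truncated modules to $(m+n+c)$-truncated spectra;
\item $T_E$ commutes with filtered colimits of $m$-truncated modules, for each $m$;
\item $T_E(M)\simeq\ilim_mT_E(\tau_{\le m}M)$;
\item if $E'$ is the base change of $E$ along $B\to B'$, then $T_{E'}(M)\simeq T_E(M)$ for $M\in B'\Mod$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $T_E(M)=\Tot\{\RHom_{R^\bullet\otimes_AB}(E^\bullet,R^\bullet\otimes_AM)\}$, where $E^\bullet$ is the pullback of $E$. Each term has the four properties. They pass to the totalization, because totalization commutes with limits, and with filtered colimits of uniformly truncated cosimplicial spectra.
\end{proof}

\begin{lem}\label{lem:finite}
If $C$ is a discrete noetherian $B$-algebra and $N$ is a finite $C$-module, then $H=T_E^i(N)$ is a finite $C$-module.
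\end{lem}

\begin{proof}
The flat $C$-module $C[[t]]$ is a filtered colimit of finite free modules, so $T_E^i(N\otimes_CC[[t]])=H\otimes_CC[[t]]$. Since $\X_{C[[t]]}$ is complete along $(t)$, we also have
\[
T_E(N\otimes_CC[[t]])\simeq\ilim_kT_E(N\otimes_CC[t]/t^k).
\]
The transition maps are split surjective, so $H\otimes_CC[[t]]\to H[[t]]$ is bijective. The coefficients of a series in the image of this map lie in a finite submodule of $H$. Thus every sequence in $H$ lies in a noetherian submodule, and $H$ is noetherian.
\end{proof}

\subsection{A criterion for preserving products}

In this subsection all rings and modules are discrete, and $B$ is any noetherian ring.

\begin{defn}
An exact functor $T$ from the bounded derived $\infty$-category $D^b(B)$ of all $B$-modules to spectra is \emph{admissible} if:
\begin{enumerate}
\item[(i)] $T^i=0$ for $i\ll0$;
\item[(ii)] each $T^i$ commutes with filtered colimits;
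\item[(iii)] $T^i(N)$ is finite over $C$ whenever $C$ is a noetherian $B$-algebra and $N$ is a finite $C$-module.
\end{enumerate}
\end{defn}

Admissible functors are closed under shifts, cones, and restriction to $D^b(B/J)$ for an ideal $J$. They include $\RHom_B(Q,-)$ for every finite module $Q$.

\begin{prop}\label{prop:products}
If $T$ is admissible, then each $T^i$ commutes with products.
\end{prop}

\begin{rem}
Under the hypotheses of \cite[Thm.~5.1.1]{HLP}, we would need the proposition only for $T=T_E$ and for rings $B$ with a dualizing complex $\omega$. In that case one can skip the rest of this subsection and use the computation of \cite[Thm.~B]{Hall}. With $D=\RHom(-,\omega)$ and $M$ finite, it reads $T(M)\simeq T(DDM)\simeq\RHom(DM,T\omega)\simeq\RHom(DT\omega,M)$. By (ii), $T^i\cong\Ext^i(DT\omega,-)$ on all modules.
\end{rem}

The proof is by noetherian induction, and the inductive step is the following lemma.

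\begin{lem}\label{lem:torsion}
Let $B$ be a domain with fraction field $K$, and assume Proposition~\ref{prop:products} over $B/fB$ for every $f\ne0$. Let $T$ be admissible, with $T^i=0$ for $i<0$ and $T^0(K)=0$. Then $T^0\cong\Hom_B(Q,-)$ for a finite torsion module $Q$.
\end{lem}

\begin{proof}
For $f\neq0$, the restriction of $T^0$ to $B/fB$-modules is left exact and preserves products. By Watts' theorem \cite{Watts}, such a functor is $\Hom(Q(f),-)$ for some $B/fB$-module $Q(f)$. This module is finite by (ii).

\step{Step 1: $T^0$ vanishes on $B_f$-modules for some $f\ne0$.}
Let $\Sigma$ be the set of primes $\fp$ with $T^0(\kappa(\fp))\ne0$, and let $\{\fp_j\}$ be its minimal elements. They are nonzero. A nonzero $f$ lies in only finitely many $\fp_j$, because those which contain it are minimal primes of the support of $Q(f)$. We claim that there are only finitely many $\fp_j$ in all.

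Choose discrete valuations $v_j$ of $K$ which are nonnegative on $B$ and have center $\fp_j$ \cite[Tag 00PH]{stacks}. Extend them to $L=K(t)$ by $v_j(\sum a_it^i)=\min_iv_j(a_i)$. For $g\in L^\times$, almost all $v_j(g)$ vanish. Put
\[
C=\{g\in L: v_j(g)\ge0\text{ for all }j\}\supset B[t].
\]
This is a principal ideal domain. Indeed, for $g,h\in L^\times$ and $e\gg0$, passing to a common denominator shows that $v_j(g+t^eh)=\min(v_j(g),v_j(h))$ for all $j$. So a nonzero element $g$ of an ideal which minimizes $\sum_jv_j(g)$ divides every element $h$ of that ideal.

The primes $\fm_j=\{g\in C:v_j(g)>0\}$ lie over the $\fp_j$, so they are distinct maximal ideals. Hence $\bigoplus_jC/\fm_j$ embeds in $L/C$. Since $L$ is a $K$-vector space, $T^0(L)=0$, and we obtain $C$-linear injections
\[
\textstyle\bigoplus_jT^0(C/\fm_j)\hookrightarrow T^0(L/C)\hookrightarrow T^1(C).
\]
Each summand is nonzero, because $C/\fm_j$ contains $\kappa(\fp_j)$. As $T^1(C)$ is a noetherian $C$-module, the claim follows.

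Choose $f\ne0$ in $\bigcap_j\fp_j$, so that $\Sigma\subset V(f)$. A finite $B_f$-module has a finite filtration whose quotients embed in fields $\kappa(\fp)$ with $f\notin\fp$. By left exactness and (ii), $T^0$ vanishes on all $B_f$-modules.

\step{Step 2: Bounding the $f$-torsion.}
By Yoneda's lemma $Q(f^{k+1})/f^k\cong Q(f^k)$. So $Q=\ilim_kQ(f^k)$ is a finite module over the $f$-adic completion $\oh B$, and $Q/f^kQ=Q(f^k)$. An $f$-power torsion module $M$ is a $\oh B$-module, and (ii) gives
\[
T^0(M)=\dlim_kT^0(M[f^k])=\Hom_{\oh B}(Q,M).
\]
Let $N$ be the quotient of $Q$ by its $f$-power torsion. Since $T^0(N_f)=0$, we have an injection
\[
\Hom_{\oh B}(Q,N_f/N)=T^0(N_f/N)\hookrightarrow T^1(N).
\]
The left side is $f$-power torsion, and it is finite over $\oh B$ by (iii), so it is killed by some $f^k$. Applying this to $f^{-k-1}$ times the projection $Q\to N$ gives $f^{-1}N\subset N$. Hence $N=0$ by Nakayama's lemma. Thus $Q$ is killed by a power of $f$, and so it is a finite torsion $B$-module.

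Finally, for any $M$ the exact sequence $0\to M[f^\infty]\to M\to M_f$ and Step 1 give
\[
T^0(M)=T^0(M[f^\infty])=\Hom_B(Q,M[f^\infty])=\Hom_B(Q,M).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:products}]
By noetherian induction we may assume the result over $B/fB$ for all $f\ne0$. Suppose that $fg=0$ with $f,g\neq0$. In the sequence $0\to fM\to M\to M/fM\to0$, the outer terms are modules over $B/gB$ and $B/fB$. Since products are exact, the five lemma gives the result. So we may assume that $B$ is a domain, with fraction field $K$.

Fix $m$. A class in $T^i(Q)$ defines a natural transformation $\RHom(Q[i],-)\to T$. We will arrange that $T^i=0$ for all $i\le m$ by replacing $T$ finitely many times with the cone of such a transformation, with $Q$ finite. This suffices, because the original $T$ then agrees in degrees $i\le m$ with a finite extension of corepresentable functors, and such an extension preserves products.

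First use classes in $T^i(B)$, for $i\le m$, which give bases of the finite-dimensional spaces $T^i(K)=T^i(B)\otimes_BK$. This arranges that $T^i(K)=0$ for $i\le m$.

Now let $i\le m$ be minimal with $T^i\ne0$. By Lemma~\ref{lem:torsion}, $T^i\cong\Hom(Q,-)$ with $Q$ finite and torsion. The transformation $\RHom(Q[i],-)\to T$ defined by the universal class is bijective in degree $i$. It is injective in degree $i+1$, because for an embedding of $M$ in an injective module $J$ we have
\[
\Ext^1(Q,M)=\coker\big(T^i(J)\to T^i(J/M)\big)\subset T^{i+1}(M).
\]
So its cone vanishes in degrees at most $i$. The value on $K$ is unchanged, as $\RHom(Q,K)=0$. Repeating this step finitely many times completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:adjoint}}

Let $E_0\in\APerf(\X_{B_0})$ be as in the statement. By Lemmas~\ref{lem:formal} and~\ref{lem:finite}, $T_{E_0}$ is admissible and agrees with $T_E$ on discrete $B$-modules. So $T_E$ preserves products of discrete modules, by Proposition~\ref{prop:products}. Products in $B\Mod$ commute with truncations. By exactness, $T_E$ therefore preserves products of uniformly bounded modules. By Lemma~\ref{lem:formal}(1) it then preserves products of uniformly truncated modules, and by Lemma~\ref{lem:formal}(3) it preserves all products.

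Thus $\Omega^\infty T_E=\Map(E,\pi^*(-))$ is accessible and preserves limits. Any such functor on a presentable $\infty$-category is corepresentable \cite[Prop.~5.5.2.7]{HTT}. By parts (1), (2) and (4) of Lemma~\ref{lem:formal} respectively, the corepresenting module is $(-c-n)$-connective, almost perfect, and compatible with base change.\qed

\section{Algebraicity of mapping stacks}\label{sec:main}

We use Lurie's representability theorem in the following form.

\begin{thm}[{\cite[Thm.~7.1.6]{Lurie-Thesis}}]\label{thm:artin}
Let $A$ be a derived $G$-ring. A functor $\sM$ from simplicial commutative $A$-algebras to spaces is an algebraic derived $m$-stack, locally almost finitely presented over $A$, if and only if:
\begin{enumerate}
\item it is an \'etale sheaf, nilcomplete, and infinitesimally cohesive;
\item it commutes with filtered colimits of $k$-truncated algebras, for each $k$;
\item it takes $m$-truncated values on discrete algebras;
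\item it has a cotangent complex;
\item $\sM(R)\simeq\ilim_k\sM(R/\fm^k)$ for each discrete complete local noetherian $A$-algebra $(R,\fm)$.
\end{enumerate}
\end{thm}

\subsection{The Weil restriction of a quasi-affine morphism}

The assertions about the diagonal will follow from the next result, in which all rings and stacks are classical.

\begin{prop}\label{prop:weil}
Suppose that $\pi$ is flat. Let $B$ be a noetherian $\pi_0A$-algebra, and let $\sQ\to\X_B$ be affine (resp.\ quasi-affine) of finite type. Then the functor $C\mapsto\Map_{\X_B}(\X_C,\sQ)$ on $B$-algebras is represented by an affine (resp.\ quasi-affine) scheme.
\end{prop}

\begin{proof}
For $G\in\Coh(\X_B)$, Proposition~\ref{prop:adjoint} gives a finite $B$-module $G_+=H_0(\pi_+G)$ with $\Hom(G,\pi^*M)=\Hom_B(G_+,M)$ for discrete $M$.

Suppose that $\sQ$ is affine over $\X_B$. By (c), it is cut out in $\Spec_{\X_B}(\Sym G)$ by the image of a map $G'\to\Sym G$, with $G$ and $G'$ coherent. The sections of $\Spec_{\X_B}(\Sym G)$ are represented by $\Spec(C_0)$, where $C_0=\Sym_B(G_+)$. The universal section gives a map $G'\to\pi^*C_0$, or equivalently $G'_+\to C_0$. The sections of $\sQ$ are represented by the zero locus of this last map, which is affine of finite type over $B$.

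In the quasi-affine case, (c) shows that the pushforward of $\cO_\sQ$ is the union of its finite type subalgebras. If $\cA$ is a sufficiently large one, then $\sQ$ is open in $\overline\sQ=\Spec_{\X_B}(\cA)$, as one checks on an affine atlas. Let $\Spec(C)$ represent the sections of $\overline\sQ$, and let $Z\subset|\X_C|$ be the preimage of $\overline\sQ\setminus\sQ$ under the universal section. The sections of $\sQ$ form the subfunctor of $\Spec(C)$ consisting of maps which miss $\pi(Z)$. Since $C$ is noetherian, it remains to show that $\pi(Z)$ is closed.

This set is constructible by Chevalley's theorem, so we need only check that it is stable under specialization. Let $\fp\subset\fq$ be primes with $\fp\in\pi(Z)$, and let $R$ be the completion of $C_\fq$. The image of $\Spec(R)$ contains $\fp$, so the preimage of $Z$ in $\X_R$ is nonempty. By Lemma~\ref{lem:complete}(2) it meets the closed fiber, so $\fq\in\pi(Z)$.
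\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We apply Theorem~\ref{thm:artin} to $\sM=\uMap_\sS(\X,\Y)$, with $m=n+1$. The hypercover $\Spec(R^\bullet)\to\X$ gives
\[
\sM(B)=\Tot\{\Y(R^\bullet\otimes_AB)\}.
\]
Each functor $\Y(R^j\otimes_A-)$ inherits condition (1) from $\Y$, and (1) is stable under limits. If $B$ is $k$-truncated, then $R^j\otimes_AB$ is $(k+n)$-truncated, so all terms of the totalization are $(k+n+1)$-truncated. For $k=0$ this gives (3). It also gives (2), by fact (b) of Section~\ref{ssec:conventions}, since totalization commutes with filtered colimits of uniformly truncated cosimplicial spaces.

For (4), let $f\in\sM(B)$ and put $E=f^*L_{\Y/\sS}\in\APerf(\X_B)_{\ge-1}$. For a connective $B$-module $N$, the formula above identifies the fiber of $\sM(B\oplus N)\to\sM(B)$ over $f$ with $\Map(E,\pi^*N)$. By (2), the image of $f$ in $\sM(\pi_0B)$ comes from a finitely generated $\pi_0A$-subalgebra of $\pi_0B$. So Proposition~\ref{prop:adjoint} applies, and the modules $\pi_+E$ form a cotangent complex for $\sM$.

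For (5), the stack $\X_R$ is noetherian and complete along $\fm$, and its structure sheaf is $n$-truncated. Proposition~\ref{prop:integrable} and Lemma~\ref{lem:spf} give $\sM(R)\simeq\ilim_k\sM(R/\fm^k)$. Hence $\sM$ is an algebraic derived $(n+1)$-stack, locally almost finitely presented over $\sS$.

Finally, suppose that $\pi$ is flat. Then $\sM$ is a $1$-stack, so its diagonal is representable by derived algebraic spaces. We may test whether it is affine or quasi-affine on classical truncations, over a smooth atlas of $(\sM\times_\sS\sM)^\cl$. So let $B$ be a finitely generated discrete $\pi_0A$-algebra, and let $f,f'\in\sM(B)$. The classical pullback $\sQ\to\X_B$ of the diagonal of $\Y$ along $(f,f')$ is quasi-affine of finite type, and it is affine if that diagonal is. For a discrete $B$-algebra $C$, the stack $\X_C$ is classical, and isomorphisms between $f_C$ and $f'_C$ are sections of $\sQ$ over $\X_C$. Proposition~\ref{prop:weil} completes the proof.\qed

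\end{document}
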